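\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}
\title[]{A polynomial bound for Wirsing systems at the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11J68; Secondary: 11J25, 11D75}
\keywords{Wirsing system, resultant inequality, Roth's theorem, Siegel's lemma}

\begin{abstract}
A Wirsing system asks that the conjugates of an unknown algebraic number of degree $t$ be close to prescribed algebraic numbers. It has finitely many solutions when its exponents add up to more than $2t$, and this threshold is optimal. We show that if the exponents add up to at least $2t(1+\epsilon)$, then the large solutions form $O(t\epsilon^{-3})$ conjugacy classes, up to logarithmic factors. Earlier bounds either grow at least exponentially with $t$, or need a sum of exponents of order $t\log t$. Our bound is explicit, and it holds over every number field and for every finite set of places. When the exponents attached to each place are of comparable size, the factor $t$ can be omitted. As applications, we count approximations of given degree to an algebraic number and solutions of resultant inequalities.
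\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Approximation by numbers of given degree}
Let $M(\xi)$ be the Mahler measure of an algebraic number $\xi$. Wirsing \cite{Wirsing} extended Roth's theorem as follows: for algebraic $\alpha\in\C$ and $\kappa>2t$, the inequality
\begin{equation}\label{EqnOne}
|\alpha-\xi|\le M(\xi)^{-\kappa}
\end{equation}
has finitely many solutions $\xi$ of degree $t$. He also studied what happens when all the conjugates $\xi^{(1)},\dots,\xi^{(t)}$ take part. Given algebraic numbers $\alpha_1,\dots,\alpha_t\in\C$ and exponents $\varphi_1,\dots,\varphi_t\ge 0$, the associated \emph{Wirsing system} is
\begin{equation}\label{EqnWirsing}
\min\{1,|\alpha_i-\xi^{(i)}|\}\le M(\xi)^{-\varphi_i}\qquad (1\le i\le t).
\end{equation}
A solution is a number $\xi$ of degree $t$ that satisfies \eqref{EqnWirsing} for some ordering of its conjugates. Wirsing proved finiteness under the condition
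\begin{equation}\label{EqnHarmonic}
\varphi_1+\dots+\varphi_t>2t\left(1+\frac13+\dots+\frac1{2n-1}\right),
\end{equation}
where $n$ is the number of non-zero exponents. The right side can be as large as $t\log t$.

The harmonic factor was later removed by means of the Subspace Theorem: it suffices to have $\varphi_1+\dots+\varphi_t>2t$. See the work of Schmidt \cite{SchmidtRes} and of Ru and Wong \cite{RuWong} on resultant inequalities, and that of Evertse and Hirata-Kohno \cite{EHK} on \eqref{EqnWirsing}. The last reference also shows that $2t$ cannot be lowered.

\subsection{The counting problem}
These theorems are ineffective, so one asks for the number of solutions, as Davenport and Roth \cite{DavenportRoth} did for $t=1$. Evertse gave two answers.

In \cite{Ev97} he made Wirsing's argument explicit. The resulting bound for the number of large solutions is polynomial in $t$, but it needs \eqref{EqnHarmonic}. Locher \cite{Locher} carried this approach over to several places. In \cite{Ev02} Evertse reached the threshold $2t$, using the method of Ru and Wong and the techniques of the quantitative Subspace Theorem. The bounds obtained there grow at least exponentially with $t$.

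This leaves the problem of finding a polynomial bound in the full range $\varphi_1+\dots+\varphi_t>2t$, which we solve here.

\subsection{Main results}
Let $H$ be the absolute multiplicative Weil height.

\begin{theorem}[cf.\ Theorem \ref{ThmMain}]\label{ThmIntro}
Let $0<\epsilon\le 1$ and suppose that $\varphi_1+\dots+\varphi_t\ge 2t(1+\epsilon)$. Let $R=[\Q(\alpha_1,\dots,\alpha_t):\Q]$. Then the solutions of \eqref{EqnWirsing} with
$$
M(\xi)\ge \max\left\{2^{t/\epsilon},\ H(1:\alpha_1:\dots:\alpha_t)^t\right\}
$$
form at most
$$
8000\,\frac{t}{\epsilon^{3}}\,\log(4R)\,\log\left(\frac{18\,t\log(4R)}{\epsilon}\right)
$$
conjugacy classes.
\end{theorem}

Theorem \ref{ThmMain} is the general statement, for a number field and a finite set of places. The number of places only enters through its logarithm. Moreover, the factor $t$ is replaced by a quantity which stays bounded when the exponents at each place are comparable.

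Section \ref{SecApp} contains two applications. Corollary \ref{CoroOne} counts the large solutions of \eqref{EqnOne} for $\kappa=2t+\delta$. For fixed $\alpha$ and $\delta$ the bound has order $t^4\log t$, whereas that of \cite{Ev97} has order $t^7$. Corollary \ref{CoroRes} counts the large irreducible solutions of a resultant inequality at the optimal exponent, with finite places allowed.

Let us also say what we do not prove. Schmidt \cite{SchmidtSim} showed that \eqref{EqnOne} has finitely many solutions as soon as $\kappa>t+1$, and we give no count in the range $t+1<\kappa\le 2t$. Nor do we bound the heights of the solutions.

\subsection{Remarks on the method}
We do not use the Subspace Theorem. Following Wirsing, we evaluate an auxiliary polynomial at all the conjugates of a tuple $(\xi_1,\dots,\xi_m)$ of solutions. In a typical conjugate tuple, different coordinates are close to different targets $\alpha_i$. A polynomial which is only known to vanish to high order at the diagonal points $(\alpha_i,\dots,\alpha_i)$ profits from one target at a time, and this leads to \eqref{EqnHarmonic}. On the other hand, there are $t^m$ mixed points $(\alpha_{i_1},\dots,\alpha_{i_m})$, which is too many to treat separately without a loss in the exponent.

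The new ingredient is Lemma \ref{LemmaBasis}. It gives a single basis of polynomials in one variable, adapted to all the targets. The weighted order of the $u$-th basis element at $\alpha_i$ is at least $\varphi_i/t-c_u$, where $c_u$ does not depend on $i$. The two terms can then be handled independently: Galois theory averages the first one, and Siegel's lemma controls the second.

The remaining tools are known. The construction of auxiliary polynomials from weighted bases and a law of large numbers follows Faltings and W\"ustholz \cite{FW} and Evertse and Ferretti \cite{EF}. We use Siegel's lemma in the form of Bombieri and Vaaler \cite{BV}, and Roth's lemma in the form of Evertse \cite{Ev95}. The gap principle and the passage from resultant inequalities to Wirsing systems are adapted from \cite{Wirsing, Ev97}.

\section{Wirsing systems over number fields}

\subsection{Heights}
Let $K$ be a number field. For each place $v$ of $K$, let $|\cdot|_v$ be the absolute value in $v$ that extends a standard absolute value of $\Q$, and fix an extension of it to $\Kbar$. Put $n_v=[K_v:\Q_v]/[K:\Q]$. Let $\theta_v=1$ if $v$ is archimedean and $\theta_v=0$ otherwise, so that $\sum_v n_v\theta_v=1$. We write $\langle x\rangle_v=\max\{1,|x|_v\}$.

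For a vector or a polynomial $P$ over $\Kbar$, let $|P|_v$ be the largest absolute value of its coefficients. If $P\neq 0$ is defined over a finite Galois extension of $K$ with group $G$, its absolute logarithmic height is
$$
h(P)=\frac1{\#G}\sum_{\sigma\in G}\sum_v n_v\log|\sigma P|_v .
$$
We write $h_2(P)$ for the variant that uses Euclidean norms at the archimedean places. For $\xi\in\Kbar$ we put $h(\xi)=h(1:\xi)$ and $H(\xi)=e^{h(\xi)}$. If $\xi$ has degree $t$ over $\Q$, then $M(\xi)=H(\xi)^t$.

\subsection{The general statement}\label{SecData}
The following data are fixed until the end of Section \ref{SecProof}. Let $t\ge 1$ and let $S$ be a set of $s\ge 1$ places of $K$. For $v\in S$ and $1\le i\le t$, let $\alpha_{v,i}\in\Kbar$ and $\varphi_{v,i}\ge 0$. The targets $\alpha_{v,i}$ need not be distinct.

A \emph{solution} is a number $\xi\in\Kbar$ of degree $t$ over $K$ with the following property: for each $v\in S$ there is an ordering $\xi^{(v,1)},\dots,\xi^{(v,t)}$ of its conjugates over $K$ such that
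\begin{equation}\label{EqnSystem}
\min\{1,|\alpha_{v,i}-\xi^{(v,i)}|_v\}^{n_v}\le H(\xi)^{-t\varphi_{v,i}}\qquad(1\le i\le t).
\end{equation}
We fix such orderings for each solution. Define
$$
\Phi_v=\sum_{i=1}^t\varphi_{v,i},\qquad \Phi=\sum_{v\in S}\Phi_v,\qquad B_v=\max_{1\le i\le t}\varphi_{v,i},\qquad B=\sum_{v\in S}B_v .
$$
We assume that
\begin{equation}\label{EqnPhi}
\Phi=2t(1+\epsilon)\quad\text{with}\quad 0<\epsilon\le 1 .
\end{equation}
Since $\Phi/t\le B\le\Phi$, we have $2<B\le 4t$. Finally, let $R$ and $A$ be real numbers such that
$$
[K(\alpha_{v,1},\dots,\alpha_{v,t}):K]\le R\quad\text{and}\quad h(1:\alpha_{v,1}:\dots:\alpha_{v,t})\le A\qquad\text{for all }v\in S,
$$
and put $L=\log(4sR)$. Note that $L>1$.

\begin{theorem}[Number of large solutions]\label{ThmMain}
The solutions of \eqref{EqnSystem} with $h(\xi)\ge\max\{A,\ (\log 2)/\epsilon\}$ form at most
$$
2000\,\frac{BL}{\epsilon^{3}}\,\log\left(\frac{18\,tL}{\epsilon}\right)
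$$
conjugacy classes over $K$.
\end{theorem}

If we only know that $\Phi\ge 2t(1+\epsilon)$, we can scale the exponents down until \eqref{EqnPhi} holds, and no solution is lost. So the bound remains valid with $4t$ in place of $B$. The case $K=\Q$, $S=\{\infty\}$ is Theorem \ref{ThmIntro}.

\begin{example}
Suppose that $\varphi_{v,i}$ does not depend on $i$. Then $B=\Phi/t\le 4$, and for given $s$, $R$ and $\epsilon$ the bound grows only like $\log t$.
\end{example}

\begin{example}
Let us recall why $2t$ is the right threshold (cf.\ \cite{EHK}). Let $\alpha_1,\dots,\alpha_t$ be the complex $t$-th roots of $\sqrt2$. Infinitely many convergents $p/q$ of $\sqrt 2$ have $q\equiv 2\bmod 4$. For these, $\xi=(p/q)^{1/t}$ has degree $t$ and $M(\xi)=p$. Its conjugates can be ordered so that $|\alpha_i-\xi^{(i)}|\ll M(\xi)^{-2}$. Hence \eqref{EqnWirsing} has infinitely many solutions whenever $\varphi_1=\dots=\varphi_t<2$.
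\end{example}

\subsection{A gap principle}

\begin{lemma}\label{LemmaGap}
Let $\xi,\zeta$ be solutions which are not conjugate over $K$. If $(\log2)/\epsilon\le h(\xi)\le h(\zeta)$, then $h(\zeta)\ge(1+\epsilon)h(\xi)$.
\end{lemma}
\begin{proof}
Let $\rho\in K^\times$ be the product of the $t^2$ differences $x-y$, where $x$ runs over the conjugates of $\xi$ and $y$ over those of $\zeta$. At every place we have $|x-y|_v\le 2^{\theta_v}\langle x\rangle_v\langle y\rangle_v$.

Suppose that $v\in S$, $x=\xi^{(v,i)}$ and $y=\zeta^{(v,i)}$. Then this bound can be multiplied by $H(\xi)^{-t\varphi_{v,i}/n_v}$. Indeed, this is trivial if $\varphi_{v,i}=0$, and otherwise both $x$ and $y$ lie within that distance of $\alpha_{v,i}$. The product formula for $\rho$ now gives
$$
0\le t^2\bigl(\log2+h(\xi)+h(\zeta)\bigr)-t\Phi\, h(\xi).
$$
By \eqref{EqnPhi} we get $h(\zeta)\ge(1+2\epsilon)h(\xi)-\log 2\ge(1+\epsilon)h(\xi)$.
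\end{proof}

In particular, the solutions with $(\log2)/\epsilon\le h(\xi)<A$, which Theorem \ref{ThmMain} leaves out, form $O(\epsilon^{-1}\log(2+A))$ conjugacy classes, with an absolute implied constant.

\section{Polynomials adapted to several targets}

\subsection{A Newton basis}\label{SecBasis}
In this subsection we fix $v\in S$ and write $\alpha_i,\varphi_i$ for $\alpha_{v,i},\varphi_{v,i}$. Put
$$
a_v=\max\{1,|\alpha_1|_v,\dots,|\alpha_t|_v\}.
$$
In the formula for $h(1:\alpha_1:\dots:\alpha_t)$ all terms are non-negative, and a proportion at least $1/R$ of the automorphisms fix every $\alpha_i$. Therefore
\begin{equation}\label{Eqnav}
n_v\log a_v\le RA .
\end{equation}

Let $d$ be a positive multiple of $t$. To each of the $d$ pairs $(i,j)$ with $1\le i\le t$ and $0\le j<d/t$ we attach the \emph{value}
$$
\varphi_i\left(\frac1t-\frac jd\right).
$$
List these pairs as $(i_0,j_0),\dots,(i_{d-1},j_{d-1})$ in order of non-increasing value. We do so in such a way that for each $i$ the pairs $(i,0),(i,1),\dots$ appear in this order, which is automatic when $\varphi_i>0$. Let $c_u$ be the value of $(i_u,j_u)$, and put $c_d=0$. Define
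$$
b_u(z)=\prod_{l=0}^{u-1}(z-\alpha_{i_l})\quad\text{and}\quad \nu_i(u)=\#\{l<u : i_l=i\}\qquad(0\le u\le d).
$$
As $b_u$ is monic of degree $u$, the polynomials $b_0,\dots,b_d$ form a basis of the space of polynomials of degree at most $d$.

\begin{lemma}[Separation of the target from the basis element]\label{LemmaBasis}
For all $1\le i\le t$ and $0\le u\le d$ we have
\begin{equation}\label{EqnKey}
\frac{\varphi_i\,\nu_i(u)}{d}\ge\frac{\varphi_i}{t}-c_u .
\end{equation}
Furthermore, $0\le c_u\le B_v/t$, and
\begin{equation}\label{EqnMean}
\frac1{d+1}\sum_{u=0}^d c_u=\frac{\Phi_v}{2t^2}\cdot\frac{d+t}{d+1}.
\end{equation}
\end{lemma}
\begin{proof}
The bounds on $c_u$ are clear. If $\nu_i(u)=d/t$, then \eqref{EqnKey} holds because $c_u\ge0$. Otherwise, the pair $(i,\nu_i(u))$ occurs in the list at a position $l\ge u$. Its value is then at most $c_u$, which is \eqref{EqnKey}. Finally, the values of the pairs with first entry $i$ add up to
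$$
\frac{\varphi_i}{d}\left(1+2+\dots+\frac dt\right)=\frac{\varphi_i(d+t)}{2t^2}.
$$
Summing over $i$ we get \eqref{EqnMean}.
\end{proof}

We also need two crude estimates. We write $f^{[j]}=f^{(j)}/j!$ for divided derivatives.

\begin{lemma}\label{LemmaLocal}
Let $0\le u\le d$.
\begin{itemize}
\item[(i)] For $0\le n\le d$, the coefficient of $b_u$ in the expansion of $z^n$ is a sum of at most $2^d$ monomials in $\alpha_1,\dots,\alpha_t$, each of degree at most $d$.
\item[(ii)] Let $x\in\Kbar$ and $0<\lambda\le1$, and suppose that $\min\{1,|\alpha_i-x|_v\}\le\lambda$ for some $i$. Then for all $j\ge0$,
$$
|b_u^{[j]}(x)|_v\le\left(4^{\theta_v}a_v\langle x\rangle_v\right)^d\lambda^{\nu_i(u)-j}.
$$
\end{itemize}
\end{lemma}
\begin{proof}
For $u<d$ we have $zb_u=b_{u+1}+\alpha_{i_u}b_u$. Applying this $n$ times, starting from $b_0=1$, we obtain (i).

For (ii) we may assume $j\le u$. Then $b_u^{[j]}(x)$ is a sum of $\binom uj\le2^d$ products, each obtained by omitting $j$ factors from $b_u(x)$. Every factor has absolute value at most $2^{\theta_v}a_v\langle x\rangle_v$, a number which is at least $1$. For the factor $x-\alpha_i$ this bound can be multiplied by $\lambda$, and each product retains at least $\nu_i(u)-j$ such factors.
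\end{proof}

\subsection{The auxiliary polynomial}\label{SecAux}
We use the following consequence of Theorem 9 in \cite{BV}.

\begin{theorem}[Siegel's lemma]\label{ThmSiegel}
Consider a $\Gal(\Kbar/K)$-stable set of $E<N$ non-zero linear forms in $N$ variables over $\Kbar$, each of height $h_2$ at most $Y$. These forms have a common zero $\mathbf{x}\in K^N\smallsetminus\{0\}$ with
$$
h(\mathbf x)\le\frac{E}{N-E}\,Y+C_K,\qquad\text{where } C_K=\frac{\log|\disc K|}{2[K:\Q]}.
$$
\end{theorem}

Indeed, the space $W$ of common zeros is defined over $K$ and has dimension at least $N-E$. By duality and Hadamard's inequality its height $h_2(W)$ is at most $EY$. The theorem of Bombieri and Vaaler provides a basis of $W$ over $K$ whose heights add up to at most $h_2(W)+C_K\dim W$.

Now let $0<\eta\le1$ and let $d_1,\dots,d_m$ be positive multiples of $t$. Put
$$
D=d_1+\dots+d_m\quad\text{and}\quad N=(d_1+1)\cdots(d_m+1).
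$$
For $v\in S$ and $1\le k\le m$, let $b^v_{k,u}$ and $c^v_{k,u}$ be the objects of Section \ref{SecBasis} for the place $v$ and the degree $d_k$. For a tuple $\bu=(u_1,\dots,u_m)$ with $0\le u_k\le d_k$, define
$$
b^v_\bu=\prod_{k=1}^m b^v_{k,u_k}(z_k)\quad\text{and}\quad c^v_\bu=\sum_{k=1}^m c^v_{k,u_k}.
$$
For each $v$, the $N$ polynomials $b^v_\bu$ form a basis of the space of polynomials of degree at most $d_k$ in $z_k$ for every $k$. Let $\mu_v$ be the average of $c^v_\bu$ over all $\bu$, and put
\begin{equation}\label{EqnT}
T_v=(1+\eta)\mu_v+\frac{B_vL}{t\eta}.
\end{equation}

\begin{lemma}\label{LemmaTail}
For each $v\in S$, at most $N/(4sR)$ tuples $\bu$ satisfy $c^v_\bu>T_v$.
\end{lemma}
\begin{proof}
This is a Chernoff bound. We may assume that $\beta=B_v/t$ is positive, since otherwise every $c^v_\bu$ is zero. For $0\le x\le\beta$, convexity gives
$$
e^{\eta x/\beta}\le1+(e^\eta-1)\frac x\beta\le1+\eta(1+\eta)\frac x\beta .
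$$
Apply this to $x=c^v_{k,u_k}$, average over $u_k$, and multiply over $k$. We find that the average of $\exp(\eta c^v_\bu/\beta)$ is at most $\exp(\eta(1+\eta)\mu_v/\beta)$. Hence the proportion of tuples with $c^v_\bu>T_v$ is at most
$$
\exp\left(\frac{\eta}{\beta}\bigl((1+\eta)\mu_v-T_v\bigr)\right)=e^{-L}=\frac1{4sR},
$$
as claimed.
\end{proof}

\begin{lemma}[Auxiliary polynomial]\label{LemmaAux}
There is a non-zero $P\in K[z_1,\dots,z_m]$, of degree at most $d_k$ in $z_k$, with the following properties.
\begin{itemize}
\item[(i)] $h(P)\le \frac13D(A+1)+\log N+C_K$.
\item[(ii)] For each $v\in S$, the expansion $P=\sum_\bu p^v_\bu b^v_\bu$ has $p^v_\bu=0$ whenever $c^v_\bu>T_v$.
\item[(iii)] For all $v\in S$ and all $\bu$ we have $|p^v_\bu|_v\le(2^DN)^{\theta_v}a_v^D|P|_v$.
\end{itemize}
\end{lemma}
\begin{proof}
Each $p^v_\bu$ is a non-zero linear form in the $N$ coefficients of $P$. By Lemma \ref{LemmaLocal}(i), every coefficient of this form is a sum of at most $2^D$ monomials of degree at most $D$ in $\alpha_{v,1},\dots,\alpha_{v,t}$. This gives (iii) for any $P$. It also shows that the form has at most $R$ conjugates over $K$, and that its height $h_2$ is at most $D(A+\log2)+\frac12\log N$.

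Consider the forms that must vanish in (ii), together with their conjugates. By Lemma \ref{LemmaTail} their number is $E\le sR\cdot N/(4sR)=N/4$. Thus $E/(N-E)\le1/3$, and Theorem \ref{ThmSiegel} gives a polynomial satisfying (i) and (ii).
\end{proof}

\section{Counting the solutions}\label{SecProof}

\subsection{Non-vanishing}
The next statement is Theorem 3 in \cite{Ev95}, in affine notation. The parameter called $\varepsilon$ there is our $m\Theta$.

\begin{theorem}[Roth's lemma]\label{ThmRoth}
Let $m\ge2$ and $0<\Theta\le1$. Let $d_1,\dots,d_m$ be positive integers with $d_k/d_{k+1}\ge2m^2/\Theta$ for $k<m$. Let $P\in\overline{\Q}[z_1,\dots,z_m]$ be non-zero, of degree at most $d_k$ in $z_k$. Suppose that $\xi_1,\dots,\xi_m\in\overline{\Q}$ satisfy
$$
d_k\,h(\xi_k)>\left(\frac{3m^2}{\Theta}\right)^m\bigl(d_1+\dots+d_m+h_2(P)\bigr)\qquad(1\le k\le m).
$$
Then there are integers $j_1,\dots,j_m\ge0$ with $\sum_k j_k/d_k<m\Theta$ such that the divided derivative $P^{[j_1,\dots,j_m]}$ does not vanish at $(\xi_1,\dots,\xi_m)$.
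\end{theorem}

\subsection{Solutions of rapidly increasing height}
From now on we take
\begin{equation}\label{EqnParam}
\eta=\frac\epsilon8,\qquad m=\left\lceil\frac{BL}{\eta^2}\right\rceil,\qquad\omega=\frac{3m^2t}{\eta}.
\end{equation}

\begin{theorem}\label{ThmChain}
There are no solutions $\xi_1,\dots,\xi_m$ of \eqref{EqnSystem} whose heights $h_k=h(\xi_k)$ satisfy
$$
h_1\ge5sR\,\omega^m(A+1)\quad\text{and}\quad h_{k+1}\ge\omega h_k\quad(1\le k<m).
$$
\end{theorem}
\begin{proof}
Suppose that such solutions exist. Let $\Delta$ be a large real number, and let $d_k$ be the least multiple of $t$ which is at least $\Delta/h_k$. The notation $o(\cdot)$ refers to $\Delta\to\infty$, with the system and the $\xi_k$ fixed. We have $d_kh_k=\Delta+o(\Delta)$ and $\log N=o(\Delta)$. For large $\Delta$ we also have
\begin{equation}\label{EqnDeg}
\frac{d_k}{d_{k+1}}\ge\frac{2\omega}3\quad\text{and}\quad D\le\frac{2\Delta}{h_1}.
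\end{equation}
By \eqref{EqnMean}, $\mu_v=m\Phi_v/(2t^2)+o(1)$. Since $BL/\eta\le m\eta$, equations \eqref{EqnT} and \eqref{EqnPhi} give
\begin{equation}\label{EqnSumT}
t\sum_{v\in S}T_v\le m(1+\epsilon)(1+\eta)+m\eta+o(1).
\end{equation}

\emph{A non-zero value.} Let $P$ be given by Lemma \ref{LemmaAux}. As $h_2(P)\le h(P)+\frac12\log N$, for large $\Delta$ we have
$$
\omega^m\bigl(D+h_2(P)\bigr)\le\omega^m\cdot\frac{4\Delta(A+1)}{h_1}\le\frac{4\Delta}5<d_kh_k .
$$
So Theorem \ref{ThmRoth} applies with $\Theta=\eta/t$. It provides $Q=P^{[j_1,\dots,j_m]}\in K[z_1,\dots,z_m]$ with
\begin{equation}\label{EqnIndex}
\gamma:=Q(\xi_1,\dots,\xi_m)\ne0\quad\text{and}\quad t\sum_{k=1}^m\frac{j_k}{d_k}\le m\eta .
\end{equation}
Let $G$ be the group of a finite Galois extension of $K$ containing all the $\xi_k$. For $\sigma\in G$ we have $\sigma\gamma=Q(\sigma\xi_1,\dots,\sigma\xi_m)$. For every place $v$ of $K$ put
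$$
U_v(\sigma)=\log|P|_v+\sum_{k=1}^m d_k\log\langle\sigma\xi_k\rangle_v+\theta_v\,(3D\log2+2\log N).
$$
Expanding $Q$ in monomials, we get the trivial bound
\begin{equation}\label{EqnTrivial}
\log|\sigma\gamma|_v\le U_v(\sigma).
\end{equation}

\emph{The places of $S$.} Let $v\in S$ and $\sigma\in G$. For each $k$ there is a unique index $i$ with $\sigma\xi_k=\xi_k^{(v,i)}$. Let $\psi_k=\psi_k(v,\sigma)$ be the corresponding exponent $\varphi_{v,i}$. By \eqref{EqnSystem} we can apply Lemma \ref{LemmaLocal}(ii) with $\lambda=\exp(-t\psi_kh_k/n_v)$. Together with \eqref{EqnKey}, this gives for all $0\le u\le d_k$
$$
n_v\log\left|(b^v_{k,u})^{[j_k]}(\sigma\xi_k)\right|_v\le n_vd_k\log\left(4^{\theta_v}a_v\langle\sigma\xi_k\rangle_v\right)-d_kh_k\left(\psi_k\Bigl(1-\frac{tj_k}{d_k}\Bigr)-t\,c^v_{k,u}\right).
$$
The last bracket is bounded independently of $\Delta$ and $u$. Hence we may replace the factor $d_kh_k$ in front of it by $\Delta$, with an error $o(\Delta)$ which is uniform in $u$. Now insert these estimates in
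$$
\sigma\gamma=\sum_\bu p^v_\bu\prod_{k=1}^m(b^v_{k,u_k})^{[j_k]}(\sigma\xi_k).
$$
There are at most $N$ terms, and by Lemma \ref{LemmaAux}(ii) only those with $c^v_\bu\le T_v$ occur. Using Lemma \ref{LemmaAux}(iii) and \eqref{Eqnav}, we obtain
\begin{equation}\label{EqnS}
n_v\log|\sigma\gamma|_v\le n_vU_v(\sigma)+2DRA-\Delta\left(\sum_{k=1}^m\psi_k(v,\sigma)\Bigl(1-\frac{tj_k}{d_k}\Bigr)-tT_v\right)+o(\Delta).
\end{equation}

\emph{Averaging.} Fix $v\in S$ and $k$. As $\sigma$ runs over $G$, the number $\sigma\xi_k$ takes each of its $t$ possible values equally often. So the average of $\psi_k(v,\sigma)$ over $G$ is $\Phi_v/t$. Since \eqref{EqnS} is linear in the $\psi_k$, we need no information on their joint distribution. By \eqref{EqnIndex} and \eqref{EqnSumT}, the large bracket in \eqref{EqnS}, averaged over $G$ and summed over $S$, is at least
\begin{align*}
\frac\Phi t\,m(1-\eta)-m(1+\epsilon)(1+\eta)-m\eta-o(1)&=m\bigl((1+\epsilon)(1-3\eta)-\eta\bigr)-o(1)\\
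&\ge m(1+\epsilon-7\eta)-o(1)=m(1+\eta)-o(1).
\end{align*}
On the other hand, the definition of the height gives
$$
\frac1{\#G}\sum_{\sigma\in G}\sum_v n_vU_v(\sigma)=h(P)+\sum_{k=1}^m d_kh_k+3D\log2+2\log N .
$$
The product formula for $\prod_\sigma\sigma\gamma\in K^\times$ says that $\sum_\sigma\sum_v n_v\log|\sigma\gamma|_v=0$. We use \eqref{EqnS} for $v\in S$ and \eqref{EqnTrivial} for $v\notin S$. With Lemma \ref{LemmaAux}(i), this yields
$$
0\le m\Delta-m(1+\eta)\Delta+D\left(\frac{A+1}3+3\log2+2sRA\right)+o(\Delta).
$$
The coefficient of $D$ is at most $3sR(A+1)$. Divide by $\Delta$, use \eqref{EqnDeg}, and let $\Delta\to\infty$. We find
$$
m\eta\le\frac{6sR(A+1)}{h_1}\le\frac65 .
$$
This contradicts $m\eta\ge BL/\eta>16$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}
Choose one representative in each of the conjugacy classes to be counted. By Northcott's theorem we can list them as $\zeta_0,\zeta_1,\dots$ in order of non-decreasing height. Let
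$$
q=\left\lceil\frac{\log\omega}{\log(1+\epsilon)}\right\rceil\le\frac{2\log\omega}{\epsilon},
$$
where we used $\log(1+\epsilon)\ge\epsilon\log 2$ and $\log\omega\ge2$. Lemma \ref{LemmaGap} gives $h(\zeta_{n+q})\ge\omega h(\zeta_n)$ whenever $\zeta_{n+q}$ exists.

We have $h(\zeta_0)\ge\max\{A,\log2\}\ge(A+1)/3$. Moreover, $m\ge L$ and $\omega\ge4e$, so that $\omega^m\ge4e^L=16sR$. Therefore, if $\zeta_{2mq}$ exists, then
$$
h(\zeta_{2mq})\ge\omega^{2m}\,\frac{A+1}3\ge5sR\,\omega^m(A+1).
$$
If there were more than $3mq$ classes, the $m$ solutions $\zeta_{2mq},\zeta_{(2m+1)q},\dots,\zeta_{(3m-1)q}$ would contradict Theorem \ref{ThmChain}. So the number of classes is at most $6m\epsilon^{-1}\log\omega$.

It remains to insert the values \eqref{EqnParam}. We have $m\le65BL/\epsilon^2\le260\,tL/\epsilon^2$, and hence
$$
\omega=\frac{24m^2t}{\epsilon}\le24\cdot260^2\,\frac{t^3L^2}{\epsilon^5}\le\left(\frac{18\,tL}{\epsilon}\right)^5 .
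$$
The theorem follows because $6\cdot65\cdot5<2000$. \qed

\section{Applications}\label{SecApp}

In this section $K=\Q$.

\subsection{A single target}

\begin{corollary}\label{CoroOne}
Let $\alpha\in\C$ be algebraic of degree $r$, and let $0<\delta\le1$. The number of algebraic numbers $\xi\in\C$ of degree $t$ with
$$
|\alpha-\xi|\le M(\xi)^{-2t-\delta}\quad\text{and}\quad M(\xi)\ge\max\{4^{t^2/\delta},\ H(\alpha)^t\}
$$
is at most
$$
48000\,\frac{t^4}{\delta^{3}}\,\log(4r)\,\log\left(\frac{36\,t^2\log(4r)}{\delta}\right).
$$
\end{corollary}
\begin{proof}
Apply Theorem \ref{ThmMain} with $S=\{\infty\}$, all targets equal to $\alpha$, and exponents $(2t+\delta,0,\dots,0)$. Then $\epsilon=\delta/(2t)$ and $B\le3t$, and we can take $R=r$ and $A=h(\alpha)$. This gives the stated bound for the number of conjugacy classes.

Suppose that two distinct conjugate numbers, of Mahler measure $M$, both satisfy the hypotheses. Their distance is at most $2M^{-2t}$. So their minimal polynomial $g\in\Z[z]$ satisfies
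$$
1\le|\disc\, g|^{1/2}\le2^{t(t-1)/2}M^{t-1}M^{-2t},
$$
which is impossible as $M\ge2^t$. Hence each class contributes at most one number.
\end{proof}

\subsection{Resultant inequalities}
Let $f\in\Z[z]$ have degree $r\ge3$ and no multiple roots. Let $S$ be a set of $s$ places of $\Q$ containing $\infty$. The following estimate is standard. We include a proof in order to have explicit constants.

\begin{lemma}\label{LemmaRoot}
There are numbers $\kappa_v>0$ for $v\in S$, with $\prod_{v\in S}\kappa_v\ge(2^rM(f))^{-r}$, such that the following holds. For every $v\in S$ and $x\in\overline{\Q}$, some root $\alpha$ of $f$ satisfies
$$
|f(x)|_v\ge\kappa_v\,\langle x\rangle_v^r\,\min\{1,|\alpha-x|_v\}.
$$
\end{lemma}
\begin{proof}
Fix $v$ and put $\rho(x,y)=|x-y|_v/(\langle x\rangle_v\langle y\rangle_v)$. Then $\rho\le2^{\theta_v}$. The identity $(\alpha-\beta)(1,x)=(x-\beta)(1,\alpha)+(\alpha-x)(1,\beta)$ shows that
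\begin{equation}\label{EqnTriangle}
\rho(\alpha,\beta)\le2^{\theta_v}\max\{\rho(x,\alpha),\rho(x,\beta)\}.
\end{equation}
Let $f_0$ be the leading coefficient of $f$, and put $M_v=|f_0|_v\prod_\beta\langle\beta\rangle_v$, where $\beta$ runs over the roots. We have
$$
|f(x)|_v=M_v\langle x\rangle_v^r\prod_\beta\rho(x,\beta)\quad\text{and}\quad|\disc f|_v^{1/2}=M_v^{r-1}\prod_{\{\beta,\beta'\}}\rho(\beta,\beta'),
$$
the last product being over unordered pairs of distinct roots. Choose a root $\alpha$ that minimizes $\rho(x,\alpha)$. By \eqref{EqnTriangle},
$$
\prod_{\beta\ne\alpha}\rho(x,\beta)\ge2^{-\theta_v(r-1)}\prod_{\beta\ne\alpha}\rho(\alpha,\beta)\ge2^{-\theta_vr(r-1)/2}\,|\disc f|_v^{1/2}M_v^{1-r}.
$$
Distinguishing whether or not $|x|_v\le2^{\theta_v}\langle\alpha\rangle_v$, we also see that
$$
\min\{1,|\alpha-x|_v\}\le2^{\theta_v}\langle\alpha\rangle_v^2\,\rho(x,\alpha)\le2^{\theta_v}M_v^2|f_0|_v^{-2}\rho(x,\alpha).
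$$
So we can take $\kappa_v=2^{-\theta_vr^2}|f_0|_v^2\,|\disc f|_v^{1/2}M_v^{-r}$. To bound the product of these numbers, note that $M_\infty=M(f)$, that $M_v\le1$ for finite $v$ by Gauss's lemma, and that $\prod_{v\in S}|n|_v\ge1$ for every non-zero integer $n$.
\end{proof}

\begin{corollary}\label{CoroRes}
Let $r>2t$ and $0<\epsilon\le1$, and put $L=\log(4sr^t)$. Up to sign, the number of primitive irreducible polynomials $g\in\Z[z]$ of degree $t$ with
$$
0<\prod_{v\in S}|\Res(f,g)|_v\le M(g)^{r-2t(1+\epsilon)}\quad\text{and}\quad M(g)\ge\bigl(2^rM(f)\bigr)^{r/\epsilon}
$$
is at most
$$
10^6\left(\frac{100\,r}{t\epsilon}\right)^{st}\frac{tL}{\epsilon^3}\,\log\left(\frac{72\,tL}{\epsilon}\right).
$$
\end{corollary}
\begin{proof}
Let $g$ be such a polynomial, let $\xi$ be a root of $g$, and put $M=M(g)=H(\xi)^t$. Fix a numbering of the roots of $f$. For each $v\in S$, Lemma \ref{LemmaRoot} attaches a root of $f$ to each conjugate of $\xi$. Order the conjugates $\xi^{(v,i)}$ so that the attached roots $\alpha_{v,i}$ have non-decreasing numbers. Since $t<r/2$, the number of possibilities for the family $(\alpha_{v,i})$ is at most
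$$
\binom{r+t-1}{t}^s\le\left(\frac{5r}t\right)^{st}.
$$

As $\Res(f,g)\ne0$, we can define $\psi_{v,i}\ge0$ by $\min\{1,|\alpha_{v,i}-\xi^{(v,i)}|_v\}=M^{-\psi_{v,i}}$. Let $g_0$ be the leading coefficient of $g$. Then $\Res(f,g)=\pm g_0^r\prod_if(\xi^{(v,i)})$. Since $g$ is primitive, the quantity $|g_0|_v\prod_i\langle\xi^{(v,i)}\rangle_v$ equals $1$ for finite $v$, and it equals $M$ for $v=\infty$. Thus Lemma \ref{LemmaRoot} gives
$$
M^{r-2t(1+\epsilon)}\ge\bigl(2^rM(f)\bigr)^{-rt}M^{r-\sum\psi_{v,i}}\ge M^{r-t\epsilon-\sum\psi_{v,i}},
$$
that is, $\sum_{v,i}\psi_{v,i}\ge2t+t\epsilon$.

The $st$ integers $\lfloor2s\psi_{v,i}/\epsilon\rfloor$ therefore add up to at least $n:=\lceil4st/\epsilon\rceil+st$. Choose integers $0\le k_{v,i}\le2s\psi_{v,i}/\epsilon$ with sum exactly $n$, and put $\varphi_{v,i}=\epsilon k_{v,i}/(2s)$. Then $\xi$ is a solution of \eqref{EqnSystem}, and $\sum\varphi_{v,i}\ge2t(1+\epsilon/4)$. Since $n+st\le7st/\epsilon$, the number of possibilities for the family $(\varphi_{v,i})$ is at most
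$$
\binom{n+st}{st}\le\left(\frac{20}\epsilon\right)^{st}.
$$

So $\xi$ solves one of at most $(100r/(t\epsilon))^{st}$ systems. For each of them we can take $R=r^t$. We can also take $A=\log M(f)$, because the heights of all the roots of $f$ add up to at most $\log M(f)$. The hypothesis on $M(g)$ implies
$$
h(\xi)\ge\frac2\epsilon\bigl(r\log2+\log M(f)\bigr)\ge\max\left\{A,\ \frac{4\log2}\epsilon\right\}.
$$
We conclude by applying Theorem \ref{ThmMain} to each system, with $\epsilon/4$ in place of $\epsilon$ and $4t$ in place of $B$.
\end{proof}

\end{document}
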